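\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\sa}{s\alpha}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\len}{\mathrm{len}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Special alpha-limit sets for polynomial maps]{Non-Borel special alpha-limit sets for polynomial maps of the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15, 37E99; Secondary: 37B20}
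\keywords{special alpha-limit set, polynomial skew product, analytic set, Borel hierarchy}

\begin{document}
\begin{abstract}
We study the complexity of special $\alpha$-limit sets of polynomial maps. We give an explicit surjective triangular map of the unit square, polynomial with integer coefficients, for which every analytic subset of the right side of the square is the trace of a special $\alpha$-limit set. This single map has special $\alpha$-limit sets which are complete analytic, and others of arbitrarily high Borel rank. The same complexity occurs for cubic maps of the square. This strengthens a theorem of Jackson, Mance, and Roth about continuous maps.
\end{abstract}

\maketitle

Let $F$ be a continuous self-map of a compact metric space. A \emph{backward orbit} of a point $z$ is a sequence $(z_n)_{n\geq0}$ with $z_0=z$ and $F(z_{n+1})=z_n$. The \emph{special $\alpha$-limit set} $\sa(z)$, introduced by Hero~\cite{Hero}, consists of the points at which at least one backward orbit of $z$ accumulates.

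A point can have uncountably many backward orbits, and Kolyada, Misiurewicz, and Snoha asked whether $\sa(z)$ has to be Borel, or at least analytic~\cite{KMS}. Jackson, Mance, and Roth proved that it is always analytic, and they constructed a continuous surjective triangular map of the square $I^2=[0,1]^2$ with a $\bS^1_1$-complete, hence non-Borel, $\sa$-limit set~\cite{JMR}. They also announced examples at all levels of the Borel hierarchy. Their map is not differentiable. It is built from distance functions to closed sets that encode the ill-founded trees, so the complexity is written into the map itself.

One might hope that this cannot happen for a map given by a formula. Several results do give simple $\sa$-limit sets under additional hypotheses.

\begin{enumerate}[wide, labelwidth=!, labelindent=0pt]
\item For \emph{interval maps}, Hant\'akov\'a and Roth showed that $\sa$-limit sets are both $F_\sigma$ and $G_\delta$, and that they are closed if the map is piecewise monotone~\cite{HR}. In particular they are closed for polynomials in one variable.
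\item For \emph{monotone maps of regular curves} they are closed, by a theorem of Daghar and Marzougui~\cite{DM}.
\item For the map induced by an interval map on the \emph{hyperspace of continua}, Jeli\'c and Oprocha showed that every nondegenerate interval has a closed $\sa$-limit set~\cite{JO}.
\end{enumerate}

We show that in dimension two even polynomials attain the greatest possible complexity. Let $f(x)=4x(1-x)$ be the logistic map, and consider the following triangular maps of $I^2$:
\begin{align}
F(x,y)&=\Big(f(x),\ f\big(f\big(x+(1-x^8)^{64}(y-x)\big)\big)\Big),\tag{I}\label{mapI}\\
F(x,y)&=\big(f(x),\ (1-x)f(y)+cx\big).\tag{II}\label{mapII}
\end{align}
The map~\eqref{mapI} is surjective and has integer coefficients. Our main result, Theorem~\ref{th:main}, gives for \emph{every} analytic set $A\subset I$ a dense set of points $z\in I^2$ with
\begin{equation*}
\sa(z)\cap(\{1\}\times I)=\{1\}\times A,
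\end{equation*}
and it identifies the rest of $\sa(z)$ as well. The map~\eqref{mapII} has degree three. For a generic $c$ near $\frac12$ it realizes in the same way every analytic set $A\subset[\frac12,\frac23]$. Each of these maps has $\sa$-limit sets which are complete for $\bS^1_1$, for $\bS^0_\beta$, and for $\bP^0_\beta$, for all $2\leq\beta<\omega_1$. We know of no earlier non-Borel example among real-analytic maps. On cubes of dimension at least four we also determine the least degree of a non-Borel example, which is two. We do not know whether degree two is possible in the square.

From~\cite{JMR} we take the idea of recording a branch of a tree in the lengths of long constant blocks of a backward itinerary. Their embedding of a prescribed subshift is not available once the map is fixed, so we store the tree in the point $z$. In Section~\ref{sec:trees} we attach a tree to each point and show that it is almost always finite. Section~\ref{sec:orbit} describes backward orbits converging to a repelling fixed point. In Section~\ref{sec:extend} we show that a small perturbation can make a finite tree grow at one chosen word and at no other. Section~\ref{sec:square} repeats this step to prove the main theorem.

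\section{Backward orbits are coded by trees}\label{sec:trees}

Superscripts on maps denote iterates, and $0\in\N$. The inverse branches of $f$ are $\ell(x)=\frac12(1-\sqrt{1-x})$ and $r(x)=1-\ell(x)$. With $S(\theta)=\sin^2\theta$ we have $f(S(\theta))=S(2\theta)$, and
\begin{equation}\label{ell}
4^{-i}x\leq \ell^i x\leq \tfrac{\pi^2}{4}\,4^{-i}.
\end{equation}
Let $\mu$ be the measure $dy/\sqrt{f(y)}$ on $I$ and let $\rho(y,y')=|\arcsin\sqrt y-\arcsin\sqrt{y'}|$ be the associated distance. Then $|y-y'|\leq\rho(y,y')\leq C\sqrt{|y-y'|}$. Here and below $C$ is a positive constant whose value may change. Lipschitz constants refer to $\rho$. The expansion of a map $\phi$ in this metric is $D\phi(y)=|\phi'(y)|\sqrt{f(y)/f(\phi(y))}$, and $Df=2$ except at $0,\frac12,1$.

We treat the two maps together. Write $F(x,y)=(f(x),g_x(y))$ and $h_x(y)=q+a(x)(y-q)$, with the following data.
\begin{equation*}
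\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
 & a(x) & q & g_x & \nu & \eps & W\\ \hline
\text{Case I} & (1-x^8)^{64} & x & f^2\circ h_x & 4 & 2^{-125} & [0,1]\\
\text{Case II} & 1-x & c & h_x\circ f & -2 & 2^{-1} & [\frac12,\frac23]
\end{array}
\end{equation*}
In Case II, $c$ ranges over a small open interval $U\ni\frac12$, whose size is fixed in the proofs of Lemmas~\ref{lem:finite} and~\ref{lem:K}. Since $h_x(y)$ is a convex combination of $y$ and $q$, we have $F(I^2)\subset I^2$. The map $g_1$ is constant. The map $g_0$ is $f^2$ or $f$, and it fixes $\tau=\frac34$ with multiplier $\nu$. Put $d=|\nu|$.

Concavity of $f$ gives
\begin{equation}\label{concave}
f(h_x(y))\geq a(x)f(y)+(1-a(x))f(q).
\end{equation}
The right side is at least $a(x)f(y)$ and at least $f(y)f(q)$. Hence
\begin{equation}\label{Dh}
Dh_x\leq\min\big\{\sqrt{a(x)},\ a(x)/\sqrt{f(q)}\big\},\qquad \Lip g_x\leq d.
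\end{equation}

By a \emph{parameter} $p$ we mean a point $x\in(0,1)$ in Case I, and a pair $(x,c)\in(0,1)\times U$ in Case II. In both cases $q$ is a coordinate of $p$. The objects defined next depend continuously on $p$, which we display only when needed.

A \emph{word} is an element $s=(s_0,\dots,s_{n-1})$ of $\N^{<\N}$. We write $\len(s)=n$ and $|s|=\sum_j(s_j+1)$. The word $s$ followed by $k$ is $s\conc k$, and $s|j$ is the initial segment of length $j$. A \emph{tree} is a nonempty set of words containing all initial segments of its members. Define
\begin{equation*}
x_\emptyset=x,\qquad x_{s\conc k}=r(\ell^k x_s),\qquad F^{|s|}(x_s,y)=(x,G_s(y)),\qquad B_s=G_s(I).
\end{equation*}
For $u=s\conc k$ and $0\leq i\leq k$ define intervals $J_i(u)$ by
\begin{equation*}
F^{k+1-i}(\{x_u\}\times I)=\{\ell^i x_s\}\times J_i(u).
\end{equation*}
Then $B_u=G_s(J_0(u))\subset B_s$, so the set
\begin{equation*}
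T(p,y)=\{s\in\N^{<\N}~:~y\in B_s(p)\}
\end{equation*}
is a tree. When the map $F$ is fixed we identify $(p,y)$ with $z=(x,y)$.

The first coordinates of a backward orbit of $z$ arise by applying $\ell$ or $r$ at each step. If $r$ is used finitely often, the orbit accumulates only on $\{0\}\times I$. Otherwise there is $b\in\N^\N$ such that the orbit passes over $x_{b|n}$ after $\big|b|n\big|$ steps for every $n$, and $b$ is an infinite branch of $T(z)$. We say that the orbit \emph{follows} $b$. By compactness, every infinite branch of $T(z)$ is followed by some backward orbit of $z$.

\begin{lemma}\label{lem:thin}
Fix a word $s$ and a nondegenerate interval $V\subset I$. Then $\mu(g_{x_{s\conc k}}(V))$ lies between two positive multiples of $(\eps/d)^k$ for all large $k$, and $\mu(B_{s\conc k})\leq C\eps^k$ for all $k$. These bounds are locally uniform in $p$.
\end{lemma}
\begin{proof}
By~\eqref{ell}, $\sigma=1-x_{s\conc k}=\ell^{k+1}x_s$ is comparable to $4^{-k}$. In Case I the interval $h_{1-\sigma}(V)$ has length comparable to $\sigma^{64}$ and lies within $C\sigma^{64}$ of $1-\sigma$. So its $\mu$-measure is comparable to $\sigma^{127/2}$, that is, to $2^{-127k}$, and $f^2$ multiplies this measure by $4$. In Case II the interval $h_{1-\sigma}(f(V))$ lies near $c$ and has length comparable to $\sigma$. The bound on $B_{s\conc k}$ follows by taking $V=I$ and applying $k+|s|$ further fiber maps, using~\eqref{Dh}.
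\end{proof}

\begin{lemma}\label{lem:finite}
For every parameter $p$, the tree $T(p,y)$ is finite for almost every $y$.
\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma it suffices to show that $\sum_s\Lip G_s<\infty$.

\emph{Case I.} By~\eqref{Dh}, $\Lip g_{x'}\leq4(1-x'^8)^{32}$. If $x'\geq\frac34$, then $x'^8>0.1$ and this bound is less than $0.14$. If $x'=r(\ell^kx)$ with $k\geq1$, then $1-x'^8\leq(3/4)^k$. Indeed, for $k=1$ we have $x'>0.85$, and for $k\geq2$ we have $1-x'^8\leq8(1-x')<5\cdot4^{-k}$ by~\eqref{ell}. Note that $\sum_{k\geq1}4^{k+1}(3/4)^{32k}<0.01$. Let $\chi=1$ on $[0,\frac34]$ and $\chi=5$ on $(\frac34,1]$. Since $r$ is decreasing and fixes $\frac34$, the sum
\begin{equation*}
\sum_{k\geq0}4^k\,\Lip\big(g_{r(\ell^kx)}\big)\,\chi(r(\ell^kx))
\end{equation*}
is at most $5(0.14+0.01)$ for $x\leq\frac34$, and at most $4+0.05$ for $x>\frac34$. So it is at most $0.9\,\chi(x)$ for all $x$. Induction gives $\sum_{\len(s)=n}\Lip G_s\leq5\cdot0.9^n$.

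\emph{Case II.} Put $\gamma=f(c)^{-1/2}\geq 1$. By~\eqref{Dh},
\begin{equation}\label{telescope}
Dg_{x'}\leq2\gamma(1-x')=\frac\gamma2\cdot\frac{f(x')}{x'}.
\end{equation}
For $s\neq\emptyset$ the product of these bounds along the orbit from $x_s$ to $x$ is $(\gamma/2)^{|s|}x/x_s\leq2(\gamma/2)^{|s|}$.

We can improve~\eqref{telescope} when $g_{x'}$ is applied directly after $g_{x''}$ and $x',x''\geq\frac12$. Suppose first that $c=\frac12$. Then $g_{x''}(I)\subset[\frac14,\frac34]$, so $h_{x'}$ is applied at a point $v\geq\frac34$, where $f(v)\leq\frac34$. By~\eqref{concave}, $f(h_{x'}(v))\geq\frac12(f(v)+1)$, and so $f(v)/f(h_{x'}(v))\leq\frac67<0.95^2$. By uniform continuity this ratio stays below $0.95^2$ for all $c\in U$ if $U$ is small. Thus~\eqref{telescope} improves by a factor $0.95$.

Such an improvement occurs at $x'=x_{s|j}$ for each $j\geq1$ with $s_j=0$. Therefore $\Lip G_s\leq3\prod_j\lambda_{s_j}$, where $\lambda_0=0.95\gamma/2$ and $\lambda_k=(\gamma/2)^{k+1}$ for $k\geq1$. At $c=\frac12$ we have $\sum_k\lambda_k=0.975$. We take $U$ so small that this sum is less than $1$ for all $c\in U$, and the lemma follows.
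\end{proof}

Call $(p,y)$ a \emph{good point} if $T(p,y)$ is finite and the set $\{y':T(p,y')=T(p,y)\}$ has positive measure in every neighborhood of $y$. There are countably many finite trees, so by Lemma~\ref{lem:finite} the point $(p,y)$ is good for every $p$ and almost every $y$. For a finite tree $T$ put $\partial T=\{s\conc k : s\in T,\ k\in\N\}\setminus T$. Then
\begin{equation}\label{level}
\{y~:~T(p,y)=T\}=\bigcap_{s\in T}B_s(p)\setminus\bigcup_{u\in\partial T}B_u(p).
\end{equation}

\begin{lemma}\label{lem:cont}
For a finite tree $T$ and an interval $Y$, the measure $\mu\{y\in Y:T(p,y)=T\}$ is a continuous function of $p$.
\end{lemma}
\begin{proof}
The endpoints of the intervals in~\eqref{level} are continuous in $p$, and $\sum_{u\in\partial T}\mu(B_u(p))$ converges locally uniformly by Lemma~\ref{lem:thin}.
\end{proof}

\section{Backward orbits converging to a fixed point}\label{sec:orbit}

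Put $e(\xi)=S(\frac\pi3+\xi)$. Then $e(0)=\tau$, $e'(0)\neq0$, and $f(e(\xi))=e(-2\xi)$, so $g_0(e(\xi))=e(\nu\xi)$. We extend this linearization to the other fibers by the classical construction of a Poincar\'e function; see~\cite[\S8]{Milnor} for the case of one variable.

\begin{lemma}\label{lem:eta}
As $n\to\infty$, the second coordinate of $F^n(S(2^{-n}\theta),e(\nu^{-n}\xi))$ converges locally uniformly to an entire function $\eta(\theta,\xi)$. In Case II this holds with $c$ as a third complex variable. The function $\eta$ is even in $\theta$, and
\begin{equation}\label{eta}
\eta(0,\xi)=e(\xi),\qquad \eta(2\theta,\nu\xi)=g_{S(\theta)}(\eta(\theta,\xi)).
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $g_x(y)-g_0(y)$ is divisible by $x^8$ in Case I and by $x$ in Case II. Hence $g_{S(2^{-i}\theta)}-g_0=O(d^{-2i})$, and
\begin{equation*}
\phi_i(w):=\nu^{i-1}\big(g_{S(2^{-i}\theta)}(\tau+\nu^{-i}w)-\tau\big)=w+O(d^{-i}),
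\end{equation*}
uniformly when all variables range over bounded complex sets. Cauchy's estimate gives $\phi_i'=1+O(d^{-i})$. Also $w_n=\nu^n(e(\nu^{-n}\xi)-\tau)$ tends to $e'(0)\xi$. The errors are summable, so for a large fixed $i_0$ the sequence $\phi_{i_0+1}\circ\dots\circ\phi_n(w_n)$ is bounded and uniformly Cauchy. Undoing the rescaling and applying the remaining $i_0$ fiber maps proves convergence. The other claims pass to the limit from the definition.
\end{proof}

For $x\in I$ and $\xi\in\R$ let
\begin{equation*}
\Psi(x,\xi)=\eta(\arcsin\sqrt x,\xi),\qquad Z_i(x,\xi)=\big(\ell^ix,\Psi(\ell^ix,\nu^{-i}\xi)\big).
\end{equation*}
By~\eqref{eta}, $(Z_i(x,\xi))_{i\geq0}$ is a backward orbit in $I^2$ which converges to $(0,\tau)$.

We also single out an inverse branch of $F$. Let $K(x,y)=(\ell x,\psi_{\ell x}(y))$, where $\psi_x$ and a relatively open set $\Omega\subset I^2$ are given by
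\begin{align*}
\psi_x&=h_x^{-1}\circ r^2, & \Omega&=\{(x,y)~:~x<\tfrac12,\ \tfrac12<h_x(y)<r(\tfrac12)\} &&\text{in Case I},\\
\psi_x&=r\circ h_x^{-1}, & \Omega&=\{(x,y)~:~x<\tfrac12<y\} &&\text{in Case II}.
\end{align*}
Then $F\circ K$ is the identity wherever $K$ is defined, and $K\circ F$ is the identity on $\Omega$.

\begin{lemma}\label{lem:K}
All iterates $K^i$ are continuous maps $I\times W\to I^2$. In particular, the map~\eqref{mapI} is surjective. Moreover, let $z=(x,y)\in I\times W$.
\begin{enumerate}[label=(\alph*)]
\item If $z$ is an interior point of $I\times W$, then $K^i(z)\in\Omega$ for all $i\geq1$.
\item There is $\xi\in\R$ with $K^i(z)=Z_i(x,\xi)$ for all $i\geq0$.
\item $\{0\}\times I\subset\sa(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Case I, for $x'\leq\frac12$ the inequality $1-a(x')\leq64x'^8$ gives $h_{x'}(I)\supset[\frac18,\frac78]$. Since $r^2(I)=[\frac12,r(\frac12)]\subset(\frac18,\frac78)$, we get $\psi_{x'}(I)\subset(0,1)$. In Case II, suppose that either $x'\leq\frac12$ and $y'\in W$, or $x'\leq0.15$ and $y'\in[0.5,0.9]$. For $c=\frac12$ we have $h_{x'}^{-1}(y')\in[0.5,0.98]$. So if $U$ is small, then $h_{x'}^{-1}(y')\in[0.4,0.99]$ for $c\in U$, and $\psi_{x'}(y')\in(0.5,0.9)$. As $\ell^2(1)<0.15$, the first assertion and (a) follow in both cases.

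(b) Write $K^i(z)=(\ell^ix,y_i)$. The map $\psi_0$ fixes $\tau$ and contracts $\rho$ by the factor $1/d$. Hence $\rho(y_{i+1},\tau)\leq\rho(y_i,\tau)/d+o(1)$, and $y_i\to\tau$. As $x'\to0$, the functions $\Psi(x',\cdot)$ tend to $e$ in $C^1$ near $0$, so they are eventually injective on a fixed neighborhood of $0$. Thus for large $i$ we can write $y_i=\Psi(\ell^ix,\xi_i)$ with $\xi_i\to0$. By~\eqref{eta} also $y_i=\Psi(\ell^ix,\nu\xi_{i+1})$. Injectivity shows that $\nu^i\xi_i$ is eventually a constant $\xi$. This proves (b) for large $i$, and applying $F$ proves it for all $i$.

(c) Let $O=\{Z_0(x',\xi):x'\in I,\ \xi\in\R\}$, so that $z\in O$. Let $V\subset(0,1)$ be a nondegenerate closed interval, and choose $n$ with $g_0^n(V)=I$. Given $Z_0(x',\xi)\in O$, for large $i$ the segment $F^n(\{\ell^{i+n}x'\}\times V)$ is close to $\{0\}\times I$, and so contains $Z_i(x',\xi)$. Also $\{\ell^{i+n}x'\}\times V\subset O$ for large $i$, by the intermediate value theorem, because $\Psi(0,\R)=I$. So every point of $O$ has iterated preimages in $O\cap(I\times V)$ with arbitrarily small first coordinate. Applying this repeatedly, with $V$ running through all such intervals with rational endpoints, gives a backward orbit of $z$ which accumulates at every point of $\{0\}\times I$.
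\end{proof}

For a word $s$ define $P_s(p,\xi)=G_s(\Psi(x_s,\xi))$. This function is real-analytic in $\xi$. The next lemma is what will allow us to act on one word without disturbing the others.

\begin{lemma}\label{lem:distinct}
If $s\neq t$, then the closed set $\{p:P_s(p,0)=P_t(p,0)\}$ is nowhere dense.
\end{lemma}
\begin{proof}
Write $x=S(\theta)$ and $x_s=S(\theta_s)$ with $\theta,\theta_s\in(0,\frac\pi2)$. Then $2^{|s|}\theta_s=\pm(\theta+\pi m_s)$ for an integer $m_s$, which by continuity does not depend on $\theta$. The sequence $S(2^{-n}(\theta+\pi m_s))$, $n\geq0$, is the backward $f$-orbit of $x$ that goes to $x_s$ and then uses only $\ell$. It determines $s$, so $m=m_s-m_t\neq0$. By Lemma~\ref{lem:eta},
\begin{equation*}
P_s(p,0)-P_t(p,0)=\eta(\theta+\pi m_s,0)-\eta(\theta+\pi m_t,0).
\end{equation*}
The right side is entire in $\theta$ (and $c$), so it is enough to find one point where it does not vanish. Take $\theta=-\pi m_t$, and $c=\frac12$ in Case II. The value there is $\eta(\pi m,0)-\tau$. Write $m=2^nm'$ with $m'$ odd. Since $S(\pi m'/2)=1$, equation~\eqref{eta} shows that $\eta(\pi m',0)$ is the constant value of $g_1$, which is $0$ or $\frac12$. Hence $\eta(\pi m,0)=g_0^n(\eta(\pi m',0))\in\{0,\frac12,1\}$, and this is not $\tau$.
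\end{proof}

\section{A finite tree can be extended at any word}\label{sec:extend}

Fix a parameter $p^*$ whose coordinate $q^*$ satisfies $f^{n_0}(q^*)=\tau$ for some $n_0$. Such parameters are dense. The orbit of $q^*$ avoids $0,\frac12,1$, so $f^{n_0}$ is a local diffeomorphism at $q^*$. Thus, given $\xi\in\R$, for large $N$ there are points $q_N\to q^*$ with
\begin{equation}\label{qN}
f^n(q_N)=e\big((-2)^{n-N}\xi\big)\qquad\text{for all }n\geq n_0.
\end{equation}
Let $p_N$ be $p^*$ with $q^*$ replaced by $q_N$. The intervals $J_i$ turn out to stay close to the orbit of $q_N$. Put $\delta_s=1-|s|$ in Case I and $\delta_s=0$ in Case II.

\begin{lemma}\label{lem:track}
Fix a word $s$ and $M\in\N$. For $k\leq N+M$ put $u=s\conc k$ and $\xi'=(-2)^{k+\delta_s-N}\xi$.
\begin{enumerate}[label=(\alph*)]
\item For each $n$, the Hausdorff distance between $J_n(u)$, computed at $p_N$, and the point $\Psi(\ell^nx_s,\nu^{-n}\xi')$, computed at $p^*$, tends to $0$ as $k\to\infty$, uniformly in $N\geq k-M$.
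\item For each nondegenerate interval $V\subset I$ there are $n\in\N$ and $\kappa>0$ such that the segment $F^{k+1-n}(\{x_u\}\times V)$, computed at $p_N$, has Euclidean length at least $\kappa\eps^k$ for all large $k$ and all $N\geq k-M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work at $p_N$ with $k$ large, and write $J_i=J_i(u)$. Constants do not depend on $i,k,N$. Note that $|\xi'|\leq2^{M+1}|\xi|$.

Let $v_k=f^2(x_u)$ in Case I and $v_k=c$ in Case II. Then $v_k\in J_k$, since $h_{x_u}$ fixes $x_u$ in Case I and fixes $c$ in Case II. Put $v_i=g_0^{k-i}(v_k)$ for $0\leq i\leq k$. Let $n(i)=k+\delta_s-2i$ in Case I and $n(i)=k-i$ in Case II. Recalling that $f^{|s|+k+1}(x_u)=x$ and using~\eqref{qN}, we get
\begin{equation}\label{vi}
v_i=f^{n(i)}(q_N)\ \text{ if }n(i)\geq0,\qquad v_i=e(\nu^{-i}\xi')\ \text{ if }n(i)\geq n_0.
\end{equation}
Let $\sigma_i=2^{-i}$ in Case I and $\sigma_i=1$ in Case II. We claim that there is $i_0$ such that
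\begin{equation}\label{track}
\rho(v_i,\{0,1\})\geq \sigma_i/C\quad\text{and}\quad \Delta_i:=\max_{y\in J_i}\rho(y,v_i)\leq C(2d)^{-i}\qquad\text{for }i_0\leq i\leq k.
\end{equation}

By~\eqref{qN} there is $n_1$ such that the points $f^n(q_N)$ with $0\leq n\leq N-n_1$ lie in a fixed compact subset of $(0,1)$. With $i_0=n_1+M+1$ this gives the first inequality when $n(i)\geq0$. If $n(i)<0$, we are in Case I, and $v_i$ is either $f^j(x_s)$ with $0\leq j<|s|$, or $\ell^jx_s$ with $j=2i-k-1<i$. The first inequality holds for these points too, because $p_N\to p^*$ and $\rho(\ell^jx_s,0)=2^{-j}\rho(x_s,0)$.

For the second inequality, we check that $\rho(g_{\ell^ix_s}(v_i),v_{i-1})\leq C(2d)^{-i}$ for $i_0<i\leq k$. In Case I, $h_{\ell^ix_s}$ moves points by at most $C4^{-8i}$, hence by at most $C4^{-4i}$ in the metric $\rho$. In Case II it moves $v_{i-1}$ by at most $C4^{-i}$, and the same holds in the metric $\rho$ because $v_{i-1}$ is bounded away from $0$ and $1$. So by~\eqref{Dh},
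\begin{equation*}
d^{i-1}\Delta_{i-1}\leq d^i\Delta_i+C2^{-i}.
\end{equation*}
Lemma~\ref{lem:thin} gives $d^k\Delta_k\leq C2^{-k}$, and summing proves~\eqref{track}.

(a) Fix $i\geq\max\{i_0,n\}$. For large $k$, \eqref{vi} and~\eqref{track} show that $J_n$ lies within $C2^{-i}$ of the second coordinate of $F^{i-n}(\ell^ix_s,e(\nu^{-i}\xi'))$. By Lemma~\ref{lem:eta} this coordinate tends to $\Psi(\ell^nx_s,\nu^{-n}\xi')$ as $i\to\infty$, uniformly in the parameter and in bounded $\xi'$. Finally, $k\to\infty$ forces $p_N\to p^*$, and $\Psi$ is continuous in the parameter.

(b) In the step from $J_i$ to $J_{i-1}$, the map $h=h_{\ell^ix_s}$ is applied to $J_i$ in Case I and to $f(J_i)$ in Case II. By~\eqref{track} we may fix $n>i_0$ so large that for $n\leq i\leq k$ this interval, and $J_i$ itself, have $\rho$-distance at least $\sigma_i/C$ from $\{0,1\}$. At their points $f(y)\geq\sigma_i^2/C$. Writing $a=a(\ell^ix_s)$, we have $1-a\leq C4^{-i}\sigma_i^2$ and $f(h(y))\leq f(y)+4(1-a)$. Hence
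\begin{equation*}
Dh(y)\geq a\,(1+C4^{-i})^{-1/2}\geq\exp(-C4^{-i}).
\end{equation*}
For $i>n$ the other factor of $g_{\ell^ix_s}$, namely $f^2$ or $f$, is injective on the interval to which it is applied, because its image there misses the critical values, which lie in $\{0,1\}$. So the composition $J_k\to J_n$ is injective and multiplies $\mu$-measures by at least $d^{k-n}/C$. Now use the lower bound in Lemma~\ref{lem:thin} and the fact that $\mu$ is comparable to length on $J_n$.
\end{proof}

A \emph{task} is a tuple $(T,t,V,V',m)$, where $T$ is a finite tree, $t\in T$, $V$ and $V'$ are nonempty open intervals contained in $W$, and $m\in\N$. A good point $(p,y)$ is \emph{ready} for the task if $T(p,y)=T$ and $y\in\Int G_t(V)$. A good point $(p,y)$ \emph{fulfills} the task if there is a word $u=t\conc k\notin T$ with $k\geq m$ such that
\begin{enumerate}[label=(\roman*)]
\item $T(p,y)\supset T\cup\{u\}$, and every word of $T(p,y)\setminus T$ begins with $u$;
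\item $y\in\Int G_u(V')$;
\item $J_0(u)\subset V$, and $\{\ell^ix_t\}\times J_i(u)\subset\Omega$ for $1\leq i\leq m$.
\end{enumerate}
Interiors are taken in $\R$. For a fixed word $u$, conditions (ii) and (iii) are open in $(p,y)$, the first by the intermediate value theorem.

\begin{proposition}\label{prop:extend}
Every neighborhood of a point which is ready for a task contains a point which fulfills that task.
\end{proposition}
\begin{proof}
We may assume that the neighborhood is an open product $X\times Y$, with $Y$ an interval, and that $Y\subset G_t(V)$ for all $p\in X$. By Lemmas~\ref{lem:cont} and~\ref{lem:distinct} we can choose $p^*\in X$ such that $q^*$ is an iterated preimage of $\tau$, the numbers $P_s(p^*,0)$ for $s\in T$ are distinct, and
\begin{equation*}
Y^*=\{y\in Y~:~T(p^*,y)=T\}
\end{equation*}
has positive measure. Write $P_s=P_s(p^*,\cdot)$. By Lemma~\ref{lem:K}(b), $P_t(\R)\supset Y$, so $P_t$ is not constant. None of the equations
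\begin{equation}\label{coincide}
P_t(\xi)=P_s((-2)^n\xi),\qquad (s,n)\in(T\times\mathbb Z)\setminus\{(t,0)\},
\end{equation}
holds identically. For $s\neq t$ it fails at $\xi=0$, and for $s=t$ the first nonconstant Taylor terms differ. By analyticity these equations have only countably many solutions altogether.

Choose $y^*\in Y^*$ outside the following countable sets, all computed at $p^*$: the values of $P_t$ at solutions of~\eqref{coincide}; the points $P_s(0)$ and the endpoints of $B_s$ for $s\in T$; and the critical values of the polynomials $G_t\circ g_{\ell x_t}\circ\dots\circ g_{\ell^nx_t}$ for $n\geq0$. Choose $y_0\in V$ with $G_t(y_0)=y^*$, and let $\xi$ be given by Lemma~\ref{lem:K}(b) for $(x_t,y_0)$. Then $P_t(\xi)=y^*$. Define $p_N$ by~\eqref{qN}, and put $k=N-\delta_t$ and $u=t\conc k$. From now on $N$ is large, so that $p_N\in X$, $k\geq m$ and $u\notin T$.

For this word $\xi'=\xi$. By Lemma~\ref{lem:track}(a), for each $i$ the segments $\{\ell^ix_t\}\times J_i(u)$ at $p_N$ converge to the point $K^i(x_t,y_0)$ at $p^*$. So (iii) holds at $p_N$ by Lemma~\ref{lem:K}(a), and $B_u(p_N)\to\{y^*\}$. Next apply Lemma~\ref{lem:track}(b) to $V'$, with $s=t$ and $M=|t|$. Since $y^*$ is not one of the excluded critical values, the derivative of the remaining map $J_n(u)\to B_u$ is bounded away from zero as $N\to\infty$. Hence $\mu(G_u(V'))\geq\kappa'\eps^N$ at $p_N$, with $\kappa'>0$ independent of $N$. By Lemma~\ref{lem:thin} we can now fix $M\geq|t|$ so that for all large $N$
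\begin{equation}\label{tail}
\sum_{s\in T}\ \sum_{j>N+M}\mu(B_{s\conc j}(p_N))<\kappa'\eps^N.
\end{equation}

It remains to avoid the intervals $B_{s\conc j}(p_N)$ with $s\conc j\in\partial T\setminus\{u\}$ and $j\leq N+M$. The set
\begin{equation*}
E=\{P_s((-2)^n\xi)~:~s\in T,\ n\leq M+1,\ (s,n)\neq(t,0)\}\cup\{P_s(0)~:~s\in T\}
\end{equation*}
is compact, and $y^*\notin E$ by the choice of $y^*$. By Lemma~\ref{lem:track}(a), when $j$ is large and $j\leq N+M$, the interval $B_{s\conc j}(p_N)$ is uniformly close to $P_s((-2)^{j+\delta_s-N}\xi)$. This point belongs to $E$ unless $s\conc j=u$. So there are $j_0$ and a neighborhood $Y'\subset Y$ of $y^*$, both independent of $N$, such that the intervals in question with $j\geq j_0$ miss $Y'$. The finitely many with $j<j_0$ miss $y^*$ at $p^*$, while $y^*\in\Int B_s(p^*)$ for $s\in T$. After shrinking $Y'$, continuity shows that for large $N$ these finitely many intervals also miss $Y'$, and that $Y'\subset B_s(p_N)$ for all $s\in T$.

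Take $N$ so large that also $B_u(p_N)\subset Y'$. By~\eqref{tail}, the points $y\in\Int G_u(V')$ which lie in no $B_v(p_N)$ with $v\in\partial T\setminus\{u\}$ form a set of positive measure. For all of them $(p_N,y)$ satisfies (i)--(iii), and for almost all of them it is good.
\end{proof}

\section{Non-Borel $\sa$-limit sets for polynomial maps}\label{sec:square}

Recall that a set is \emph{analytic}, or $\bS^1_1$, if it is empty or a continuous image of $\N^\N$. A set in a class $\Gamma$ is \emph{$\Gamma$-complete} if every $\Gamma$ subset of $\N^\N$ is its preimage under a continuous map. A $\bS^1_1$-complete set is not Borel; see~\cite{Kechris}. We can now prove our main result.

\begin{theorem}\label{th:main}
Let $F$ be the surjective map~\eqref{mapI} with $W=[0,1]$, or the cubic map~\eqref{mapII} with $W=[\frac12,\frac23]$ and $c$ in a suitable residual subset of $U$. Then for every analytic set $A\subset W$, the points $z$ with
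\begin{equation}\label{main}
\sa(z)=(\{0\}\times I)\cup\bigcup_{i\geq0}K^i(\{1\}\times A)
\end{equation}
are dense in $I\times W$. For these points $\sa(z)\cap(\{1\}\times I)=\{1\}\times A$.
\end{theorem}

In Case II, Proposition~\ref{prop:extend} perturbs $c$, so we first show that a generic $c$ can be kept fixed. Call a task \emph{rational} if $V$ and $V'$ have rational endpoints. By a \emph{rectangle} we mean an open rectangle in $(0,1)^2$ with sides parallel to the axes and rational vertices.

\begin{proposition}\label{prop:fixed}
The map~\eqref{mapI}, and the map~\eqref{mapII} for a residual set of $c\in U$, have the following property. If a rectangle contains a point which is ready for a rational task, then it contains a point which fulfills that task.
\end{proposition}
\begin{proof}
Case I is Proposition~\ref{prop:extend}. In Case II fix a rectangle and a rational task. Let $U_0$ and $U_1$ be the sets of $c\in U$ for which the rectangle contains, respectively, a ready point and a fulfilling point. The set $U_1$ is open, by Lemma~\ref{lem:cont} and the openness of (ii) and (iii). By Proposition~\ref{prop:extend}, $U_0\subset\overline{U_1}$. So $U_0\setminus U_1$ is nowhere dense, and there are only countably many such sets to remove.
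\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $F$ be as in Proposition~\ref{prop:fixed}. Let $R_0\subset I\times W$ be any rectangle, and choose a good point $z_0\in R_0$. Its tree has no infinite branch, so $\sa(z_0)=\{0\}\times I$ by Lemma~\ref{lem:K}(c). This settles the case $A=\emptyset$.

Otherwise let $\varphi:\N^\N\to A$ be a continuous surjection. Put $V_\emptyset=\Int W$. For each nonempty word $w$ choose a nonempty rational open interval $V_w\subset W$ all of whose points are within $2^{-\len(w)}$ of $\varphi(w\conc0^\infty)$. Then $V_{b|n}$ shrinks to $\varphi(b)$ for every $b\in\N^\N$. Enumerate all words as $w_0=\emptyset,w_1,w_2,\dots$, each one after its proper initial segments.

We construct rectangles $R_m$, good points $z_m\in R_m$ with trees $T_m=T(z_m)$, and words $u(w_m)\in T_m$, such that $y\in\Int G_{u(w_m)}(V_{w_m})$ throughout $R_m$. Start with $u(\emptyset)=\emptyset$. At stage $m\geq1$ write $w_m=w\conc j$. The rectangles will be nested, so $z_{m-1}$ is ready for the task
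\begin{equation*}
(T_{m-1},\,u(w),\,V_w,\,V_{w_m},\,m).
\end{equation*}
Let $z_m\in R_{m-1}$ fulfill it, and let $u(w_m)$ be the new word given by (i)--(iii). Choose a rectangle $R_m\ni z_m$ of diameter less than $2^{-m}$, with $\overline{R_m}\subset R_{m-1}$, on which (ii) and (iii) hold. For each word $s$ the condition $s\in T(z)$ is closed in $z$. So we may also require that those of $w_0,\dots,w_m$ which are not in $T_m$ belong to $T(z)$ for no $z\in R_m$.

Let $z=\lim z_m$. It lies in every $R_m$. The last requirement gives $T(z)\subset\bigcup_mT_m$. The trees $T_m$ increase and membership is a closed condition, so in fact $T(z)=\bigcup_mT_m$.

We claim that the infinite branches of $T(z)$ are exactly those with initial segments $u(b|n)$, $n\in\N$, for some $b\in\N^\N$. Call the words $u(w)$ \emph{marked}. The map $w\mapsto u(w)$ is injective, and $u(w\conc j)$ extends $u(w)$ by one entry. Thus initial segments of marked words are marked, and it suffices to show that an unmarked word $v\in T_m$ acquires no extension at a later stage $m'$. Such an extension would begin with $u(w_{m'})$ by (i), so one of $v$ and $u(w_{m'})$ would be an initial segment of the other. This is impossible, since $v$ is unmarked and $u(w_{m'})\notin T_m$. The claim follows.

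Now fix $b\in\N^\N$ and any backward orbit of $z$ which follows the corresponding branch. Let $\zeta_n$ be its point after $|u(b|n)|$ steps, which lies over $x_{u(b|n)}$. The word $b|(n+1)$ was treated at a stage $m\geq n+1$. By (iii) at that stage, the second coordinate of $\zeta_n$ lies in $V_{b|n}$, and the next $n+1$ points of the orbit lie in $\Omega$. These points are therefore $K(\zeta_n),\dots,K^{n+1}(\zeta_n)$. The last entry of $u(b|n)$ is at least $n$, so $x_{u(b|n)}\to1$. Hence $\zeta_n\to(1,\varphi(b))$, and the orbit accumulates at $K^i(1,\varphi(b))$ for every $i\geq0$.

A point of the orbit which comes $i$ steps after $\zeta_n$ and before $\zeta_{n+1}$ has first coordinate at most $\ell^i(1)$. So along a subsequence converging to a point outside $\{0\}\times I$ the index $i$ is bounded, and the limit is one of the points $K^i(1,\varphi(b))$. Backward orbits which follow no branch accumulate only on $\{0\}\times I$. Taking the union over $b$ and using Lemma~\ref{lem:K}(c), we obtain~\eqref{main}. The last assertion holds because $K^i(\{1\}\times A)$ lies over $\ell^i(1)\leq\frac12$ for $i\geq1$.
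\end{proof}

\begin{corollary}\label{cor:complete}
Let $F$ be as in Theorem~\ref{th:main}, and let $\Gamma$ be $\bS^1_1$, or $\bS^0_\beta$ or $\bP^0_\beta$ with $2\leq\beta<\omega_1$. Then $\sa(z)$ is $\Gamma$-complete for a dense set of $z\in I\times W$. For the map~\eqref{mapI}, a subset of $\{1\}\times I$ is the trace of a $\sa$-limit set if and only if it is analytic.
\end{corollary}
\begin{proof}
Since $W$ contains a Cantor set, it has a $\Gamma$-complete subset $A$~\cite[\S22, \S27]{Kechris}. Write $L(A)$ for the right side of~\eqref{main}. The maps $K^i$ embed $\{1\}\times W$ into distinct vertical lines converging to $\{0\}\times I$, so $L(W)$ is compact. If $\Gamma$ is $\bS^1_1$ or $\bS^0_\beta$, then $L(A)$ is a countable union of $\Gamma$ sets. If $\Gamma=\bP^0_\beta$, then $L(W)\setminus L(A)$ is a countable union of $\bS^0_\beta$ sets. In either case $L(A)\in\Gamma$. It is complete because $A$ is its preimage under $y\mapsto(1,y)$. The last statement follows from Theorem~\ref{th:main} and the fact that all $\sa$-limit sets are analytic~\cite[Theorem~1]{JMR}.
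\end{proof}

The cubic map is a composition of two quadratic maps. In higher dimensions this gives the optimal degree.

\begin{proposition}\label{prop:degree}
All $\sa$-limit sets of an affine self-map of $I^n$ are closed. For every $n\geq4$ there is a quadratic self-map of $I^n$ with a $\bS^1_1$-complete $\sa$-limit set.
\end{proposition}
\begin{proof}
Let $H$ be affine. Every backward orbit lies in the compact convex set $Q=\bigcap_kH^k(I^n)$. Since $H(Q)=Q$, the map $H$ is a bijection of the affine hull of $Q$. So each point has at most one backward orbit, and its $\sa$-limit set is closed.

For the second claim it suffices to treat $n=4$ and then take a product with the identity. Let $F$ be a cubic map from Theorem~\ref{th:main}, and let $z$ satisfy~\eqref{main} with $A$ a $\bS^1_1$-complete set. Write $F=\Pi\circ\Theta$, where $\Theta(x,y)=(x,f(y))$ and $\Pi(x,y)=(f(x),(1-x)y+cx)$. Define $H(\zeta,\zeta')=(\Pi(\zeta'),\Theta(\zeta))$ on $I^2\times I^2$. Choose $y_*\in\{0,\tau\}$ outside the forward $f$-orbit of $c$. The point $z_*=(0,y_*)$ is fixed by both $\Pi$ and $\Theta$.

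A backward orbit $(\zeta_k,\zeta'_k)$ of $(z,z_*)$ splits into two independent chains. In the chain $\zeta_0,\zeta_1',\zeta_2,\dots$ the points $\zeta_{2k}$ form an arbitrary backward $F$-orbit of $z$. The chain $\zeta_0',\zeta_1,\zeta_2',\dots$ may be taken constant. It always stays in $\{0\}\times I$, since it could leave only through $(0,c)$, and $c$ is not an iterated preimage of $y_*$. So $((1,y),z_*)$ lies in the $\sa$-limit set of $(z,z_*)$ under $H$ if and only if $y\in A$. That set is analytic by~\cite[Theorem~1]{JMR}, and therefore it is $\bS^1_1$-complete.
\end{proof}

\begin{remark}
The dimension in Theorem~\ref{th:main} cannot be lowered, by the result of~\cite{HR} on piecewise monotone maps. The least degree of a polynomial map of the square with a non-Borel $\sa$-limit set is either two or three, and we have not decided which. The exponents in~\eqref{mapI} were chosen only to make the estimates easy to check.
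\end{remark}

\begin{remark}
Unlike the map in~\cite{JMR}, our maps are not finite-to-one, since they send the side $\{1\}\times I$ to a point. The backward orbits of the points we construct never meet this side, and every point on them has at most eight preimages. We use the collapse to make the intervals $B_{s\conc k}$ exponentially thin and to separate the functions $P_s$. It would be interesting to find a finite-to-one polynomial example.
\end{remark}

\end{document}
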